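\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Split weak metacirculants of prime power order:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.-X. Zhou and S. Zhou proved that a connected graph of odd prime power order is a metacirculant exactly when it admits a vertex-transitive split metacyclic group of automorphisms. Cui and J.-X. Zhou later did the same for powers of $2$. Both proofs use the classification of metacyclic $p$-groups. We give a short elementary proof, based on a shortest cycle of one permutation, which covers all primes at once and does not need connectedness. We also give shorter proofs of the two theorems of Zhou and Zhou on metacirculants that are Cayley graphs of no metacyclic group.
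\end{abstract}

\section{Introduction}

Let $\G$ be a graph with $mn$ vertices, where $m\ge1$ and $n\ge2$. Following \cite{AP,MS}, we call $\G$ an \emph{$(m,n)$-metacirculant}, or just a \emph{metacirculant}, if there are $\sigma,\tau\in\Aut(\G)$ such that $\gen\sigma$ is semiregular of order $n$, $\tau$ normalizes $\gen\sigma$ and permutes its $m$ orbits cyclically, and some cycle of $\tau$ has length $m$. A group $G$ is \emph{metacyclic} if $G=\gen a\gen b$ with $\gen a\unlhd G$. It is \emph{split} if $a$ and $b$ can be chosen with $\gen a\cap\gen b=1$, and then we write $G=\gen a:\gen b$. A graph admitting a vertex-transitive metacyclic group of automorphisms is a \emph{weak metacirculant} \cite{MS}. It is a \emph{split weak metacirculant} \cite{LWS} if this group can be taken to be split.

Li, Song and Wang \cite[Lemma 2.2]{LWS} observed that metacirculants are split weak metacirculants. Zhou and Zhou \cite[Question A]{ZZ} asked about the converse, and their main theorem \cite[Theorem 1.1]{ZZ} establishes it for connected graphs of odd prime power order. Cui and Zhou proved it for connected graphs of $2$-power order \cite{CZ1}, and showed that it fails for general orders \cite{CZ2}. Our main purpose is to give a short proof of the following statement, which contains both positive results.

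\begin{theorem}\label{main}
A graph of prime power order is a metacirculant if and only if it is a split weak metacirculant.
\end{theorem}

The proofs in \cite{ZZ,CZ1} pass to a transitive split metacyclic $p$-group, rewrite it using the classification of metacyclic $p$-groups, and then construct a new cyclic complement containing a vertex stabilizer. The construction in \cite{ZZ} is an induction with several cases, relying on the theory of regular $p$-groups. The one in \cite{CZ1} uses commutator expansions and divisibility of binomial coefficients. We show that no new generators are needed. If the $p$-group is $\gen a:\gen b$ and neither factor is transitive, then $\sigma=a$ and $\tau=b$ already satisfy the definition. This is Lemma~\ref{key}, whose proof uses no structure theory of $p$-groups.

We keep two ingredients from \cite{ZZ}: the passage to a Sylow subgroup, and the use of a central element fixing a vertex to reach a contradiction. The geometric sum in Lemma~\ref{key} is the familiar norm from the cohomology of cyclic groups, and such sums also appear in \cite[Section 4]{CZ1}.

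The other two theorems of \cite{ZZ} can be shortened as well. A Cayley graph of a metacyclic group is called a \emph{weak metacirculant Cayley graph}. The next result is \cite[Theorem 1.2]{ZZ}, which answered a question in \cite{LWS}.

\begin{theorem}\label{exist}
Let $p$ be an odd prime. For each $\ell\ge4$, some connected metacirculant of order $p^\ell$ and valency $2p+2$ is a Cayley graph but not a weak metacirculant Cayley graph. On the other hand, a weak metacirculant of order $p^\ell$ is a weak metacirculant Cayley graph if $\ell\le3$, or if it is connected and has valency less than $2p+2$.
\end{theorem}

The connectedness in the last clause is left implicit in \cite{ZZ}. It is used in the proof there, and Remark~\ref{conn} shows that it is necessary. The graph in our last theorem is described in Definition~\ref{MP}.

\begin{theorem}\label{class}
Let $p$ be an odd prime. A connected metacirculant of order $p^4$ and valency $2p+2$ is either a Cayley graph of a split metacyclic group or isomorphic to $\MP_{p^3,p,p^2,\lambda}$ for some $\lambda\in\Z_{p^3}^*$ of order $p^2$.
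\end{theorem}

This sharpens \cite[Theorem 1.3]{ZZ}, which leaves open the further possibility that the graph is not a Cayley graph. (In the arXiv version of \cite{ZZ} the second parameter is printed as $p^2$. It must be $p$ for the graph to have order $p^4$.)

Section~\ref{sec:pre} fixes notation and recalls three elementary facts. Section~\ref{sec:main} proves Theorem~\ref{main} and uses nothing that comes after it. Sections~\ref{sec:small}--\ref{sec:exist} deal with Theorem~\ref{exist}, and Section~\ref{sec:class} with Theorem~\ref{class}.

\section{Preliminaries}\label{sec:pre}

\subsection{Definitions and notation}

Groups and graphs are finite, and graphs are simple and undirected. Permutations act on the right. We write $v^G$ and $G_v$ for the orbit and stabilizer of a point $v$, $o(g)$ for the order of an element $g$, and $C_n$ for the cyclic group of order $n$. A permutation group is \emph{semiregular} if all its point stabilizers are trivial, and \emph{regular} if it is also transitive.

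The Cayley graph $\Cay(G,S)$ has vertex set $G$ and edges $\{g,sg\}$ for $g\in G$ and $s\in S$. A graph is a Cayley graph of $G$ precisely when it has a regular group of automorphisms isomorphic to $G$. A \emph{circulant} is a Cayley graph of a cyclic group.

\subsection{Three elementary facts}

Here $p$ is any prime.

\begin{itemize}
\item[(F1)] In a transitive permutation group, a normal subgroup that fixes one point fixes all points. Hence a central element with a fixed point is trivial. Also, a cyclic normal subgroup is semiregular, since all its subgroups are normal.

\item[(F2)] A Sylow $p$-subgroup $G$ of a transitive group $X$ of degree $p^\ell$ is transitive. Indeed, $p^\ell=|X:X_v|$ divides $|X:G_v|=|X:G|\,|v^G|$, and so it divides $|v^G|$.

\item[(F3)] Let $A\ne1$ be a cyclic normal subgroup of a $p$-group $G$. Conjugation by $g\in G$ acts on $A$ as $x\mapsto x^r$ for some integer $r$, and $r\equiv r^{o(g)}\equiv1\pmod p$ by Fermat's little theorem. Consequently $r^p\equiv1\pmod{p^2}$, and the subgroup of order $p$ in $A$ is central in $G$.
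\end{itemize}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\subsection{A result on $p$-groups}

\begin{lem}\label{key}
Let $p$ be a prime and let $G=A:\gen b$ be a transitive $p$-group of permutations, where $A$ is cyclic and has $m>1$ orbits. Then $b$ has a cycle of length $m$.
\end{lem}

\begin{proof}
Since $b$ permutes the orbits of $A$ cyclically, every cycle length of $b$ is a power of $p$ divisible by $m$. In particular, $p\mid m$. Let $v$ be a point on a shortest cycle of $b$, of length $d$, and suppose that $d>m$. Put $t=b^{d/p}$. Then $t$ has no fixed point, $t^p$ fixes $v$, and $t$ is a power of $b^m$.

Thus $t$ preserves the orbit $v^A$, and so $v^t=v^z$ with $1\ne z\in A$. As $t$ is a $p$th power, (F3) gives an integer $s\equiv1\pmod{p^2}$ such that $t^{-1}xt=x^s$ for all $x\in A$. Hence
\begin{equation}\label{affine}
(v^x)^t=v^{zx^s}\qquad(x\in A).
\end{equation}
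Applying this $p$ times, we get
\[
v=v^{t^p}=v^{z^e},\qquad\text{where } e=1+s+\dots+s^{p-1}\equiv p\pmod{p^2}.
\]
Since $A$ is semiregular by (F1), we have $z^e=1$, so $z$ has order $p$. Therefore $z$ lies in every nontrivial subgroup of $A$, and $z$ is central in $G$ by (F3).

As $t$ has no fixed point, \eqref{affine} shows that $z$ does not lie in the subgroup $\{x^{1-s}\mid x\in A\}$. This subgroup is therefore trivial. So $t$ centralizes $A$ as well as $b$, and is central in $G$. Now $tz^{-1}$ is central and fixes $v$. By (F1), $z=t\in A\cap\gen b=1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Suppose first that $\G$ is an $(m,n)$-metacirculant with respect to $\sigma$ and $\tau$. Then $\gen\sigma\gen\tau$ is transitive, and $\tau^m$ fixes some vertex $v$. If $\tau^i\in\gen\sigma$, then $\tau^i$ preserves each orbit of $\gen\sigma$, so $m\mid i$. Hence $\tau^i$ fixes $v$, and $\tau^i=1$ by semiregularity. Thus $\gen\sigma\gen\tau$ is split metacyclic.

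Conversely, let $\G$ have order $p^\ell>1$ and let $X=\gen x:\gen y\le\Aut(\G)$ be transitive. Let $\gen a$ and $\gen b$ be the Sylow $p$-subgroups of $\gen x$ and $\gen y$. Then $G=\gen a:\gen b$ is a Sylow $p$-subgroup of $X$, and it is transitive by (F2). If $\gen a$ or $\gen b$ is transitive, then it is regular by (F1), and we take $\sigma$ to be its generator and $\tau=1$. Otherwise $a\neq1$, and $\gen a$ is semiregular with $m>1$ orbits, which $b$ permutes cyclically. By Lemma~\ref{key} we may take $\sigma=a$ and $\tau=b$. In either case $\G$ is a metacirculant. \qed

\section{Lower bounds for the order and valency}\label{sec:small}

From now on $p$ is an odd prime. If $r\equiv1\pmod p$, then $r^i\equiv1+i(r-1)\pmod{p^2}$, and so
\begin{equation}\label{sum}
1+r+\dots+r^{p-1}\equiv p\pmod{p^2}.
\end{equation}
This gives the following standard fact.

\begin{lem}\label{count}
In a metacyclic $p$-group, the equation $g^p=1$ has at most $p^2$ solutions.
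\end{lem}

\begin{proof}
Let $A$ be a cyclic normal subgroup with cyclic quotient. The solutions lie in at most $p$ cosets of $A$. If $g$ is a solution and $x\in A$, then $(gx)^p=x^{1+r+\dots+r^{p-1}}$ with $r$ as in (F3). By \eqref{sum}, the coset $gA$ contains at most $p$ solutions.
\end{proof}

Two disjoint sets of vertices are \emph{fully joined} if every vertex of one is adjacent to every vertex of the other. The next lemma adapts the treatment of valency $2p$ in \cite[Lemma 4.1]{ZZ}.

\begin{lem}\label{join}
Let $G=A\gen b$, with $A$ cyclic and normal, be a transitive but nonregular $p$-group of automorphisms of a connected graph. Let $Z\le A$ and $\gen h\le G_v$ have order $p$. Then $E=Z\times\gen h$ is normal in $G$ and has the same orbits as $Z$. Each of these orbits is fully joined to a positive even number of others.
\end{lem}

\begin{proof}
Note that $A\neq1$ because $G$ is not regular, and that $Z$ is central and semiregular. By Lemma~\ref{count}, $E$ consists of all solutions of $g^p=1$, so it is normal. Its orbits therefore all have length $|v^E|=p$, and are the orbits of $Z$.

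By connectedness there is an edge $\{u,w\}$ such that $h$ fixes $u$ and moves $w$. Then $u$ is adjacent to all of $w^{\gen h}=w^Z$, so $u^Z$ and $w^Z$ are fully joined. The fully joined pairs form a vertex-transitive graph on an odd number of orbits, and such a graph has even valency.
\end{proof}

\begin{lem}\label{small}
Let $\G$ be a weak metacirculant of order $p^\ell$. If $\ell\le3$, or if $\G$ is connected of valency less than $2p+2$, then $\G$ is a weak metacirculant Cayley graph.
\end{lem}

\begin{proof}
Subgroups of metacyclic groups are metacyclic, so by (F2) there is a transitive $p$-group $G=A\gen b\le\Aut(\G)$ with $A$ cyclic and normal. We may assume that $G$ is not regular and $A$ is not transitive. We show that $\G$ is then a circulant.

Suppose that $\G$ is connected of valency less than $2p+2$. The valency is even, so by Lemma~\ref{join} each of the $k=p^{\ell-1}$ orbits of $Z$ is fully joined to exactly two others, and there are no further edges. Hence $\G\cong\Cay(\Z_{pk},\{x\mid x\equiv\pm1 \bmod k\})$.

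Suppose that $\ell\le3$. By (F1), $G$ is nonabelian, so $|A|\ge p^2$ by (F3). Thus $|A|=p^2$, $\ell=3$, and $A$ has $p$ orbits. By (F3), $b^p$ is central. Write $v^{b^p}=v^z$ with $z\in A$. If $z^p=1$, then $b^pz^{-1}$ is central and fixes $v$, so $b^p\in A$ and $|G|=p^3$, although $G$ is not regular. Hence $z$ generates $A$. Since $v^{b^{pi}}=v^{z^i}$, the cycle of $b$ through $v$ contains $v^A$, and so it contains every vertex.
\end{proof}

\section{Multilayer generalized Petersen graphs}\label{sec:MP}

We need only those graphs of \cite[Definition 5.1]{ZZ} that have $p$ layers.

\begin{defi}\label{MP}
Let $q\ge p^2$ be a power of $p$. Let $\lambda\in\Z_{pq}^*$ have order $p^2$, or equivalently order $p$ modulo $q$. The graph $\MP_{pq,p,q,\lambda}$ has vertex set $\Z_{pq}\times\Z_p$. Its edges are the \emph{spokes} $\{(x,i),(x,i+1)\}$ and the \emph{layer edges} $\{(x,i),(y,i)\}$ with $y-x\equiv\pm\lambda^i\pmod q$.
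\end{defi}

The spokes form disjoint $p$-cycles. Each \emph{layer} $\Z_{pq}\times\{i\}$ consists of $q$ residue classes of size $p$, arranged in a cycle with consecutive classes fully joined. In particular, the graph is connected of valency $2p+2$.

\begin{lem}\label{aut}
Every automorphism of $\MP_{pq,p,q,\lambda}$ has the form $(x,i)\mapsto(f(x),\pi(i))$, where $f$ induces on $\Z_q$ a map $x\mapsto\varepsilon\lambda^{\pi(0)}x+c$ with $\varepsilon=\pm1$ and $c\in\Z_q$.
\end{lem}

\begin{proof}
Every layer edge lies on a $4$-cycle. A $4$-cycle through a spoke would have to change each coordinate twice, and so would have the form $(x,i),(x,i+1),(y,i+1),(y,i)$. This is impossible because $\lambda\not\equiv\pm1\pmod q$. Hence an automorphism permutes the layers and permutes the spoke cycles, which gives $f$ and $\pi$.

Two vertices of a layer have the same neighbours in that layer exactly when they lie in the same residue class. So $f$ induces an isomorphism from the cycle $\Cay(\Z_q,\{\pm1\})$ to the cycle $\Cay(\Z_q,\{\pm\lambda^{\pi(0)}\})$, and every such isomorphism has the stated form.
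\end{proof}

\section{Proof of Theorem~\ref{exist}}\label{sec:exist}

In view of Lemma~\ref{small}, only the existence statement remains. Let $q=p^{\ell-2}$, $\lambda=1+q/p$ and $\G=\MP_{pq,p,q,\lambda}$. The automorphisms
\begin{equation}\label{st}
\sigma:(x,i)\mapsto(x+1,i),\qquad \tau:(x,i)\mapsto(\lambda x,i+1)
\end{equation}
show that $\G$ is a metacirculant. Identify the set $\Z_{pq}$ with $\Z_q\times\Z_p$ so that the first coordinate is the residue modulo $q$. Then the maps
\[
(x,j,i)\mapsto(\lambda^wx+u,\ j+u',\ i+w)\qquad(u\in\Z_q,\ u',w\in\Z_p)
\]
form a regular group of automorphisms, so $\G$ is a Cayley graph.

Suppose that $R\le\Aut(\G)$ is regular and metacyclic. As in \cite[Lemma 6.4]{ZZ}, we first show that the stabilizer $T$ of the layer $\Z_{pq}\times\{0\}$ in $R$ is cyclic. It is regular on this layer and has index $p$, so it is normal in $R$. Let $g\in R$ take $(0,0)$ to $(0,1)$. Then $g\notin T$, and $g$ lies in the stabilizer of a spoke cycle, which has order $p$. By Lemma~\ref{count}, $T$ therefore has no subgroup $C_p\times C_p$. For odd $p$, a $p$-group without such a subgroup is cyclic \cite[III, 8.2]{Hu}. So $T=\gen t$, of order $pq$.

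Write $g^{-1}tg=t^\mu$. Then $\mu^p\equiv1\pmod{pq}$, so $\mu\equiv1\pmod q$ by \eqref{sum}. By Lemma~\ref{aut}, $g$ induces $x\mapsto\pm\lambda x$ on $\Z_q$. Since $t$ has odd order and $\gen t$ is transitive on a layer, $t$ induces $x\mapsto x+c$ with $c$ a unit. The relation $g^{-1}tg=t^\mu$ now gives $\pm\lambda c\equiv\mu c\equiv c\pmod q$. This contradicts $\lambda\not\equiv\pm1\pmod q$. \qed

\begin{rem}\label{conn}
The valency bound fails for disconnected graphs. Let $p\ge5$ and $\lambda=1+p$, and join $(x,i)\in\Z_{p^4}\times\Z_{p^2}$ to $(x\pm p\lambda^i,i)$ and $(x,i\pm1)$. The maps \eqref{st} show that this graph of valency $4$ is a metacirculant. It has $p$ components. On one of them $\gen{\sigma^p,\tau}$ induces a regular group $P=C_{p^3}:C_{p^2}$, of exponent $p^3$ and with derived subgroup $P'$ of order $p^2$. So the graph is a Cayley graph of $P\times C_p$.

Vertex stabilizers of connected graphs of valency $4$ are $\{2,3\}$-groups. By Sylow's theorem, any regular group $R$ of automorphisms therefore contains a copy of $P$ with index $p$. Suppose that $N\unlhd R$ with $N$ and $R/N$ cyclic. Since $P'=[P\cap N,P]<P\cap N$, the group $P\cap N$ has order $p^3$, and some $g\in P$ acts on $N$ with an exponent $r\not\equiv1\pmod{p^2}$. By (F3), $gN$ generates $R/N$. Thus $R=PN$, $|N|=p^4$ and $|R/N|=p^2$. This is impossible, since $r$ has order $p^3$ modulo $p^4$.
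\end{rem}

\section{Proof of Theorem~\ref{class}}\label{sec:class}

Let $\G$ be a connected metacirculant of order $p^4$ and valency $2p+2$ that is not a Cayley graph of a split metacyclic group. By Section~\ref{sec:main}, there is a transitive $p$-group $G=\gen a:\gen b\le\Aut(\G)$. By our assumption, $G$ is not regular and $\gen a$ has $m>1$ orbits. Lemma~\ref{key} gives a vertex $v$ fixed by $b^m$, and comparing orders shows that $G_v=\gen{b^m}\ne1$.

By (F1), the subgroup of order $p$ in $\gen b$ is not central, so $\gen b$ acts faithfully on $\gen a$. Hence $1<m<o(b)<o(a)$. Since $m\,o(a)=p^4$, we obtain
\[
m=p,\qquad o(b)=p^2,\qquad o(a)=p^3,
\]
and $b^{-1}ab=a^r$ with $r$ of order $p^2$ modulo $p^3$. Call the orbits of $\gen{a^{p^2}}$ \emph{fibres}. By Lemma~\ref{join}, $E=\gen{a^{p^2},b^p}$ is normal, and the nonabelian group $Q=G/E$ of order $p^3$ is regular on the fibres. We label the fibre containing $v^g$ by $\bar g=gE$.

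Since $4p>2p+2$, Lemma~\ref{join} shows that each fibre is fully joined to exactly two others. The fully joined pairs thus form a graph $\Cay(Q,\{d^{\pm1}\})$ with $d\in Q$. The remaining edges of $\G$, which we call spokes, form a $G$-invariant $2$-factor. The two spokes at $v$ lead to vertices $v^{c}$ and $v^{c^{-1}}$, and $b^p$ fixes both because it has odd order. Write $c=b^ia^j$. Then $b^p$ takes $v^c$ to $v^{b^ia^{jr^p}}$, so $p\mid j$. Hence $\bar c$ lies in $W=\gen{\bar a^p,\bar b}\cong C_p\times C_p$.

As $\G$ is connected, $Q=\gen{\bar c,d}$. So $d\notin W$, and $d^p\neq1$ by Lemma~\ref{count}. Since $Q$ is nonabelian, it follows that
\[
Q=\gen d:\gen{\bar c}\cong C_{p^2}:C_p,\qquad \bar c^{-1}d\bar c=d^\lambda,
\]
where the integer $\lambda$ has order $p$ modulo $p^2$, and hence order $p^2$ modulo $p^3$. All spoke cycles have the same length $L=|v^{\gen c}|$, which is $p$ or $p^2$.

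We claim that this description determines $\G$ up to isomorphism once $\lambda$ and $L$ are given. Along each $p$-cycle of $\Cay(Q,\{\bar c^{\pm1}\})$, the spokes form perfect matchings between consecutive fibres. We can number the vertices of each fibre by $\Z_p$ so that all these matchings but the last are $k\mapsto k$, and the last is $k\mapsto k$ if $L=p$ and $k\mapsto k+1$ if $L=p^2$. The full joins do not depend on the numbering, and the claim follows.

It remains to exhibit a graph of this description for each $L$. For $L=p^2$, take $R=\gen x:\gen y\cong C_{p^2}:C_{p^2}$ with $y^{-1}xy=x^\lambda$, and the graph
\[
\Cay\bigl(R,\ x\gen{y^p}\cup x^{-1}\gen{y^p}\cup\{y,y^{-1}\}\bigr),
\]
whose fibres are the cosets of the central subgroup $\gen{y^p}$. Our assumption on $\G$ excludes this case. For $L=p$, take $\MP_{p^3,p,p^2,\lambda}$, with the residue class of $k$ in layer $i$ labelled by $\bar c^{\,i}d^k$. Hence $\G\cong\MP_{p^3,p,p^2,\lambda}$. \qed

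\end{document}
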